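# Disagreement coupling of Gibbs processes by a Metropolis sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the disagreement coupling theorem of Last and Otto, in its full generality. Earlier proofs order the state space and thin a Poisson process with probabilities given by ratios of partition functions. We replace this by a finite argument. Shuffle the Poisson points together with an independent Gibbs sample, and make one Metropolis flip at each point. This preserves the Gibbs law and removes every point of the sample, so what remains is a Gibbs process inside the Poisson process.

## 1. The theorem

We use the setting of [LO]. Let $\mathbb X$ be a Borel space with a $\sigma$-finite measure $\lambda$. Let $\mathbf N$ be the space of *configurations*, that is, of measures on $\mathbb X$ that are $\mathbb N_0$-valued on sets of finite $\lambda$-measure. We write $\mu_B$ for the restriction of $\mu$ to $B$, and $x\in\mu$ if $\mu(\{x\})>0$. All sets are measurable.

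Let $\sim$ be a measurable symmetric relation on $\mathbb X$, and write $x\sim\mu$ if $x\sim y$ for some $y\in\mu$. Points $x,y$ are *connected via $\mu$* if $x\sim z_1\sim\dots\sim z_k\sim y$ for some $k\ge0$ and $z_1,\dots,z_k\in\mu$. The *cluster* $C(x,\mu)$ is the restriction of $\mu$ to the points $y\ne x$ that are connected to $x$ via $\mu$.

Let $\kappa:\mathbb X\times\mathbf N\to[0,\infty)$ be measurable. Throughout, we assume for all $x,y,\mu$ that

$$\kappa(x,\mu)\,\kappa(y,\mu+\delta_x)=\kappa(y,\mu)\,\kappa(x,\mu+\delta_y),\tag{Coc}$$

$$\kappa(x,\mu)=\kappa(x,C(x,\mu)).\tag{Loc}$$

Fix $W\subset\mathbb X$ with $\lambda(W)<\infty$. The next condition is assumed only where stated: there is a measurable $\alpha:W\to(0,\infty)$ such that

$$\kappa(x,\mu)\le\alpha(x)\quad(x\in W,\ \mu\in\mathbf N),\qquad\int_W\alpha\,d\lambda<\infty.\tag{Dom}$$

For $B\subset W$, define a measure $\Lambda_B$ on the finite configurations in $B$ by

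$$\int f\,d\Lambda_B=\sum_{n\ge0}\frac1{n!}\int_{B^n}f(\delta_{x_1}+\dots+\delta_{x_n})\,\lambda^n(dx).$$

This is $e^{\lambda(B)}$ times the Poisson law with intensity measure $\lambda_B$. For $\varphi\in\mathbf N$, put $w_\varphi(0)=1$ and

$$w_\varphi(\delta_{x_1}+\dots+\delta_{x_n})=\prod_{i=1}^n\kappa(x_i,\varphi+\delta_{x_1}+\dots+\delta_{x_{i-1}}).$$

By (Coc), the product does not depend on the order of the points. The partition function and the Gibbs law on $B$ with boundary condition $\varphi$ are

$$Z_{B,\varphi}=\int w_\varphi\,d\Lambda_B\in[1,\infty],\qquad G_{B,\varphi}(d\nu)=\frac{w_\varphi(\nu)}{Z_{B,\varphi}}\,\Lambda_B(d\nu).$$

If $Z_{B,\varphi}=\infty$, let $G_{B,\varphi}$ be the point mass at the empty configuration. This convention will only be used on null events.

**Theorem.** *Let $\psi,\psi'$ be configurations on $\mathbb X\setminus W$ with $Z_{W,\psi}<\infty$ and $Z_{W,\psi'}<\infty$. Let $\Phi$ be a Poisson process on $\mathbb X\times\mathbb R_+$ with intensity measure $\lambda\otimes\mathrm{Leb}$. There are point processes $\xi,\xi'$ on $W$, jointly measurable functions of $(\Phi,\psi,\psi')$, with the following properties.*

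**(a)** *$\xi$ has law $G_{W,\psi}$ and $\xi'$ has law $G_{W,\psi'}$. Thus they are Gibbs processes on $W$ with Papangelou intensities $\kappa(x,\psi+\cdot)$ and $\kappa(x,\psi'+\cdot)$.*

**(b)** *Almost surely, every point of $|\xi-\xi'|$ is connected via $\xi+\xi'$ to a point of $\psi+\psi'$.*

**(c)** *If (Dom) holds, then almost surely $\xi\le\eta$ and $\xi'\le\eta$, where*

$$\eta(B)=\Phi\big(\{(x,t):x\in B\cap W,\ t\le\alpha(x)\}\big)$$

*is a Poisson process with intensity measure $\alpha\lambda_W$.*

Properties (a)–(c) are the conclusions of [LO, Theorem 6.3], and the joint measurability is [LO, Remark 6.6]. Last and Otto establish them for a particular recursively defined pair. We construct a different pair from the same process $\Phi$.

Our hypotheses are slightly weaker than theirs. They assume that $\lambda$ is diffuse and that both boundary conditions are *regular*. For $\psi$, this means that $Z_{B,\psi+\mu_{W\setminus B}}<\infty$ for Poisson-almost every $\mu$ and all $B\subset W$. We need only the case $B=W$, and $\lambda$ may have atoms.

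## 2. Earlier proofs and what is new

Disagreement percolation is due to van den Berg and Maes [BM], for Markov fields on graphs. Hofer-Temmel [HT] extended it to hard spheres, and Hofer-Temmel and Houdebert [HTH] to Gibbs models of balls with bounded Papangelou intensity. Poisson domination under (Dom) is classical [P, GK]. However, the construction needs a monotone coupling that is measurable in the boundary condition. For that reason [HTH] build an explicit thinning from derivatives of the free energy.

Last and Otto [LO] proved the general theorem, and supplied a verification of the marginal laws that they found missing in [HTH]. The later papers [BL, HOS1, HOS2] build on their result, and I know of no simpler complete proof. Their proof has three parts.

1. They order $\mathbb X$, define a retention rate by a ratio of partition functions on half-lines, and integrate this rate by Lebesgue–Stieltjes calculus (Lemma 4.4 and Corollary 4.5).
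2. They deduce a Poisson embedding theorem for finite Gibbs processes (Theorem 5.1).
3. They apply the embedding layer by layer, with a new random order for each layer. To identify the marginals they use the Markov property at stopping sets [LPY]. To keep the boundary conditions regular they use an absolute continuity lemma based on [HS].

**The new ingredient is Lemma 2.** It replaces parts 1 and 2 by one detailed balance identity on the subsets of a finite set. It needs no order on $\mathbb X$, no ratio of partition functions, no differentiation and no limit.

We keep the exploration by layers from [BM, HTH, LO], but its verification becomes elementary. Each round reads the Poisson process only on a set that is known before the round begins, so no stopping set theorem is needed. The absolute continuity lemma also disappears.

The proof uses only textbook facts: basic properties of Poisson processes [LP], conditioning, and the randomisation lemma [K, Lemma 3.22]. The last says that a probability kernel into a Borel space can be sampled as a jointly measurable function of its argument and one uniform random variable. No stochastic domination theorem is assumed.

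The update in Lemma 2 is the Metropolis rule [M]. Its acceptance probability $\kappa/\alpha$ is familiar from couplings of birth-and-death processes [P, KM]. Its finite core is a weighted form of the fact that a finite down-set has a permutation sending each member to a disjoint member [EHS]. I have not seen it used for point processes.

## 3. Three standard facts

The definition of $w$ gives, for finite $\mu$ and $\nu$,

$$w_\varphi(\mu+\nu)=w_\varphi(\mu)\,w_{\varphi+\mu}(\nu),\qquad w_\varphi(\mu+\delta_x)=w_\varphi(\mu)\,\kappa(x,\varphi+\mu).\tag{1}$$

**Lemma 1.** *Let $B\subset W$ and $Z_{B,\varphi}<\infty$, and let $\chi$ have law $G_{B,\varphi}$.*

**(i)** *$\chi$ is a Gibbs process on $B$ with Papangelou intensity $\kappa(x,\varphi+\cdot)$. That is, for measurable $f\ge0$,*

$$\mathbb E\int f(x,\chi)\,\chi(dx)=\mathbb E\int_Bf(x,\chi+\delta_x)\,\kappa(x,\varphi+\chi)\,\lambda(dx).$$

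**(ii)** *Let $Y\subset B$. Then $Z_{B\setminus Y,\varphi+\chi_Y}<\infty$ almost surely, and the conditional law of $\chi_{B\setminus Y}$ given $\chi_Y$ is $G_{B\setminus Y,\varphi+\chi_Y}$.*

**(iii)** *If $\lambda(\{x\in B:x\sim\varphi\})=0$, then $G_{B,\varphi}=G_{B,0}$.*

*Proof.* (i) Since $n/n!=1/(n-1)!$, every measurable $h\ge0$ satisfies

$$\iint h(x,\nu)\,\nu(dx)\,\Lambda_B(d\nu)=\iint h(x,\nu+\delta_x)\,\lambda_B(dx)\,\Lambda_B(d\nu).$$

Take $h(x,\nu)=f(x,\nu)w_\varphi(\nu)$ and use (1).

(ii) Restriction to $Y$ and $B\setminus Y$ carries $\Lambda_B$ to $\Lambda_Y\otimes\Lambda_{B\setminus Y}$. By (1), the pair $(\chi_Y,\chi_{B\setminus Y})$ has density $w_\varphi(\mu)w_{\varphi+\mu}(\nu)/Z_{B,\varphi}$ with respect to this product. The marginal density $w_\varphi(\mu)Z_{B\setminus Y,\varphi+\mu}/Z_{B,\varphi}$ is almost surely positive and finite at $\mu=\chi_Y$. Divide by it.

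(iii) For $\Lambda_B$-almost every $\nu=\delta_{x_1}+\dots+\delta_{x_n}$, no $x_i$ is adjacent to a point of $\varphi$. Put $\nu_i=\delta_{x_1}+\dots+\delta_{x_{i-1}}$. A path from $x_i$ via $\varphi+\nu_i$ can then never step to a point of $\varphi$, so $C(x_i,\varphi+\nu_i)=C(x_i,\nu_i)$. By (Loc), $w_\varphi(\nu)=w_0(\nu)$. ∎

## 4. The sweep

Assume (Dom), and fix $B\subset W$ and $\varphi\in\mathbf N$. Then $Z_{B,\varphi}\le\exp\int_B\alpha\,d\lambda<\infty$. Let $P_B$ be the Poisson law with intensity measure $\alpha\lambda_B$. For a list $x=(x_1,\dots,x_n)$ and $A\subset\{1,\dots,n\}$, write $x_A=\sum_{i\in A}\delta_{x_i}$.

The *$(B,\varphi)$-sweep* of a finite configuration $\pi$ on $B$ is the output of the following procedure.

1. Draw $\sigma$ from $G_{B,\varphi}$, independently of $\pi$.
2. Shuffle the points of $\sigma$ and $\pi$, counted with multiplicity, into a uniformly random list $x=(x_1,\dots,x_n)$. Let $A$ be the set of positions occupied by the points of $\sigma$.
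3. For $i=1,\dots,n$ in turn, update $A$ as follows. If $i\in A$, remove $i$. Otherwise, add $i$ with probability $\kappa(x_i,\varphi+x_A)/\alpha(x_i)$.
4. Output $\chi=x_A$.

**Lemma 2.** *The output satisfies $\chi\le\pi$. If $\pi$ has law $P_B$, then $\chi$ has law $G_{B,\varphi}$.*

*Proof.* Each position of $\sigma$ is removed when it is visited, and is never visited again. Hence $\chi\le\pi$.

Now let $\pi$ have law $P_B$. Listed in random order, the points of $\sigma$ have density $w_\varphi/(k!\,Z_{B,\varphi})$ on $B^k$. Those of $\pi$ have density $e^{-\int_B\alpha\,d\lambda}\prod_j\alpha(x_j)/(n-k)!$ on $B^{n-k}$. The $\binom nk$ interleavings of the two lists are equally likely. So after step 2, the pair $(x,A)$ has density

$$\frac c{n!}\,q_x(A),\qquad\text{where}\quad q_x(A)=w_\varphi(x_A)\prod_{j\notin A}\alpha(x_j),$$

with respect to $\lambda_B^n$ times counting measure, for a constant $c$. Given $x$, the law of $A$ is therefore proportional to $q_x$.

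For $i\notin A$, identity (1) gives

$$q_x(A)\,\frac{\kappa(x_i,\varphi+x_A)}{\alpha(x_i)}=q_x(A\cup\{i\}).$$

The left side is the mass that the $i$th update moves from $A$ to $A\cup\{i\}$. The right side is the mass that it moves back. Thus every update preserves $q_x$, and hence the law of $(x,A)$. The final $x_A$ therefore has the same law as the initial one, which is $\sigma$. ∎

## 5. Proof of the theorem

If $\lambda(W)=0$, take $\xi=\xi'=0$. Assume from now on that $\lambda(W)>0$.

**The randomness.** If (Dom) is not assumed, put $\alpha=0$ and $\eta=0$. In either case, consider the points $(x,t)$ of $\Phi$ with $x\in W$ and $t>\alpha(x)$. The numbers $t-\alpha(x)$ form a Poisson process of rate $\lambda(W)$ on $(0,\infty)$, independent of $\eta$. Its exponential gaps yield independent uniform variables $V_0,V_1,\dots$, independent of $\eta$. All random choices in round $n$ below are made with $V_n$.

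**The construction.** Before round $n$ we have an unexplored set $U_n$ and finite configurations $\xi_n,\xi_n'$ on $W\setminus U_n$. Start with $U_0=W$ and $\xi_0=\xi_0'=0$. Put

$$G_n=G_{U_n,\psi+\xi_n},\qquad G_n'=G_{U_n,\psi'+\xi_n'},\qquad D_n=\{x\in U_n:x\sim\psi+\psi'+\xi_n+\xi_n'\}.$$

If $\lambda(D_n)>0$, call round $n$ *exploring* and set $Y_n=D_n$. Otherwise call it *closing* and set $Y_n=U_n$. Draw configurations $\chi_n,\chi_n'$ on $U_n$ as follows.

- Without (Dom), draw them independently from $G_n$ and $G_n'$.
- With (Dom), let $\pi_n$ be $\eta_{Y_n}$ plus a fresh sample from $P_{U_n\setminus Y_n}$. Let $\chi_n$ be a $(U_n,\psi+\xi_n)$-sweep of $\pi_n$, and let $\chi_n'$ be a $(U_n,\psi'+\xi_n')$-sweep of the same $\pi_n$.

In a closing round, draw only $\chi_n$ and put $\chi_n'=\chi_n$. In every round, keep only the points in $Y_n$:

$$\xi_{n+1}=\xi_n+(\chi_n)_{Y_n},\qquad\xi_{n+1}'=\xi_n'+(\chi_n')_{Y_n},\qquad U_{n+1}=U_n\setminus Y_n.$$

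Let $\xi$ and $\xi'$ be the increasing limits of $\xi_n$ and $\xi_n'$. Step 3 shows that they are almost surely finite. On the exceptional event, set both to $0$.

**Measurability.** The function $\mathbf 1\{x\sim\mu\}=\min\{1,\int\mathbf 1\{x\sim y\}\,\mu(dy)\}$ is jointly measurable. By induction and Tonelli's theorem, the indicators of $U_n,D_n,Y_n$ are jointly measurable in $x,\psi,\psi'$ and the earlier draws. For the same reason, $G_n$, $G_n'$ and $P_{U_n\setminus Y_n}$ are probability kernels in $\psi,\psi'$ and the earlier draws. A sweep involves only a draw from such a kernel, a shuffle, and finitely many coin tosses.

By the randomisation lemma, round $n$ is thus a measurable function of $\psi,\psi'$, the earlier draws, $\eta_{Y_n}$ and $V_n$. Hence $(\xi,\xi')$ is jointly measurable in $(\Phi,\psi,\psi')$.

Let $\mathcal F_n$ be generated by the pairs $(\eta_{Y_k},V_k)$ with $k<n$. It determines $U_n,Y_n,\xi_n$ and $\xi_n'$.

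**Step 1. Given $\mathcal F_n$, the draws $\chi_n,\chi_n'$ have laws $G_n,G_n'$, whose partition functions are almost surely finite.**

In a closing round, $G_n=G_{U_n,0}=G_n'$ by Lemma 1(iii), so one draw can serve for both. Without (Dom), the laws are then correct by construction, and finiteness passes from $n$ to $n+1$ by Lemma 1(ii).

With (Dom), all partition functions are finite. We claim that, given $\mathcal F_n$, the process $\eta_{U_n}$ has law $P_{U_n}$. This is true for $n=0$. Suppose it holds for $n$. Given $\mathcal F_n$, the sets $Y_n$ and $U_{n+1}$ form a fixed partition of $U_n$. So $\eta_{U_{n+1}}$ has conditional law $P_{U_{n+1}}$ and is conditionally independent of $(\eta_{Y_n},V_n)$. This proves the claim for $n+1$.

It follows that $\pi_n$ has law $P_{U_n}$ given $\mathcal F_n$, and Lemma 2 applies.

**Step 2. For every $n$, the process $\xi_n+\chi_n$ has law $G_{W,\psi}$.**

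For $n=0$ this is Step 1. Given $\mathcal F_n$, the process $(\chi_n)_{Y_n}$ is the restriction to $Y_n$ of a sample from $G_n$. Given $\mathcal F_{n+1}$, the process $\chi_{n+1}$ has law

$$G_{U_n\setminus Y_n,\ \psi+\xi_n+(\chi_n)_{Y_n}}.$$

By Lemma 1(ii), this is exactly the conditional law of the rest of that sample, given its restriction to $Y_n$. So, given $\mathcal F_n$, the sum $(\chi_n)_{Y_n}+\chi_{n+1}$ has the same law as $\chi_n$. Adding $\xi_n$ shows that $\xi_{n+1}+\chi_{n+1}$ has the same law as $\xi_n+\chi_n$.

In the same way, $\xi_n'+\chi_n'$ has law $G_{W,\psi'}$.

**Step 3. Proof of (a).** By Step 2,

$$\mathbb P(\xi(W)>k)=\lim_{n\to\infty}\mathbb P(\xi_n(W)>k)\le G_{W,\psi}(\{\nu:\nu(W)>k\})\longrightarrow0\qquad(k\to\infty).$$

So $\xi$ is almost surely finite, and likewise $\xi'$. Hence some round $m$ adds no point to either process. Then $D_{m+1}=D_m\setminus Y_m=\emptyset$, so round $m+1$ is closing and $U_{m+2}=\emptyset$.

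Thus, almost surely, $\xi_n+\chi_n=\xi$ and $\xi_n'+\chi_n'=\xi'$ for all large $n$. By Step 2 and bounded convergence, $\xi$ and $\xi'$ have laws $G_{W,\psi}$ and $G_{W,\psi'}$. Lemma 1(i) identifies their Papangelou intensities.

**Step 4. Proof of (b) and (c).** A point added in an exploring round is adjacent to a point of $\psi+\psi'$ or to a point added in an earlier exploring round. By induction, it is connected via $\xi+\xi'$ to a point of $\psi+\psi'$. A closing round adds the same points to both processes. This proves (b).

Under (Dom), Lemma 2 shows that $(\chi_n)_{Y_n}$ and $(\chi_n')_{Y_n}$ are both at most $(\pi_n)_{Y_n}=\eta_{Y_n}$. The sets $Y_n$ are disjoint, so summing over $n$ proves (c). ∎
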